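\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Boundary null controllability of diffusion equations with one-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution equation on a bounded interval driven by the generator of a L\'evy process without positive jumps, the model case being the diffusion equation with a Riemann--Liouville derivative in space. For an arbitrary L\'evy measure, we prove that a single Dirichlet control steers every state to rest, and we compute the minimal time: it is zero if the process has unbounded variation, and it is the length of the interval divided by the drift otherwise. We also bound the cost uniformly in singular limits and, under Grey's integral condition, we control the semilinear equation in any time.
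\end{abstract}

\maketitle

\section{Introduction}

The space-fractional diffusion equation describes transport with long jumps in a preferred direction. It is used for solutes in aquifers \cite{BWM} and, with a reaction term, for accelerating fronts \cite{CCL}. For $1<\alpha<2$, it takes the form
\begin{equation}\label{I1}
\partial_t y=D^\alpha y,\qquad D^\alpha y(x):=\frac{1}{\Gamma(2-\alpha)}\,\partial_x^2\int_0^x (x-r)^{1-\alpha}y(r)\,dr .
\end{equation}
Boundary conditions for \eqref{I1} are discussed in \cite{BKMS}. The Riemann--Liouville derivative $D^\alpha$ belongs to the family of operators
\begin{equation}\label{I2}
Ay(x)=b\,y'(x)+\frac{\sigma^2}{2}y''(x)+\int_0^\infty\big(y(x-r)-y(x)+r\,y'(x)1_{r<1}\big)\,\Pi(dr),
\end{equation}
where $b\in\R$, $\sigma\ge0$, and $\Pi$ is a nonnegative measure on $(0,\infty)$ with $\int\min(1,r^2)\,\Pi(dr)<\infty$. These are the generators of the L\'evy processes without positive jumps. The operator $A$ is determined by its \emph{Laplace exponent}
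\begin{equation}\label{I3}
\psi(\lambda)=b\lambda+\frac{\sigma^2}{2}\lambda^2+\int_0^\infty\big(e^{-\lambda r}-1+\lambda r1_{r<1}\big)\,\Pi(dr),\qquad \Re\lambda\ge0,
\end{equation}
which is convex on $\R_+$. Equation \eqref{I1} corresponds to $\psi(\lambda)=\lambda^\alpha$. Our only standing assumption is
\[
v_\infty:=\lim_{\lambda\to+\infty}\psi'(\lambda)\in(0,+\infty].
\]
It excludes the processes that never move to the right. The number $v_\infty$ is finite exactly when the process has bounded variation, that is when $\sigma=0$ and $\int_{(0,1)}r\,\Pi(dr)<\infty$, and it is then the drift.

Given $L>0$, we consider the control system
\begin{align}
\partial_t y&=Ay+N(t,y), && x\in(0,L),\ t>0,\label{A1}\\
y(x,t)&=0, && x<0,\ t>0,\label{A2}\\
y(L,t)&=u(t), && t>0,\label{A3}\\
y(x,0)&=y_0(x), && x\in(0,L),\label{A4}
\end{align}
with a scalar control $u$. The map $N:\R_+\times L^2(0,L)\to L^2(0,L)$ is measurable in $t$ and satisfies, for some $\Lambda\ge0$,
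\begin{equation}\label{N}
N(t,0)=0,\qquad \|N(t,f)-N(t,h)\|_{L^2(0,x)}\le\Lambda\|f-h\|_{L^2(0,x)}\quad\forall x\in(0,L].
\end{equation}
This allows bounded potentials, globally Lipschitz reaction terms, and Volterra terms $\int_0^xk(x,r)y(r)\,dr$ with $k\in L^2$. Solutions are defined in Section~\ref{sec:sol}. The system is said to be \emph{null controllable in time $T$} if for every $y_0\in L^2(0,L)$ there is $u\in L^2(0,T)$, extended by $0$, such that $y(\cdot,t)=0$ for a.e.\ $t>T$. The \emph{cost} is the infimum of the constants $C$ for which this can always be done with $\|u\|_{L^2(0,T)}\le C\|y_0\|_{L^2(0,L)}$.

For the heat equation, null controllability is classical \cite{FR,LR,FI}. Among nonlocal diffusions, the fractional Laplacian $(-\Delta)^s$ has received most of the attention. Null controllability holds for $s>1/2$: see \cite{MZ} for the spectral operator, and \cite{BH}, \cite{WZ} and \cite{BWZ} for the integral operator with interior, exterior and boundary controls, respectively. In the settings of \cite{MZ,BH,WZ} it fails for $s\le1/2$. These works deal with linear autonomous equations and rely on an orthonormal basis of eigenfunctions, which is not available for \eqref{I2}. Integral terms of lower order were added to the heat equation in \cite{FLZ} under an analyticity assumption; without some structure they can destroy controllability (see \cite{Olive}). For a transport equation with a regular Volterra kernel, backstepping brings the state to rest in the transit time \cite{KS}. We know of no null controllability result for \eqref{I1}, or for \eqref{I2} with an infinite measure $\Pi$.

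Three questions will be answered.\\
1. (Minimal time) For which $T$ is the linear system null controllable?\\
2. (Uniform cost) Does the cost stay bounded when $\psi$ varies, for instance in a vanishing viscosity limit?\\
3. (Semilinear equation) Can $N$ be nonlinear and depend roughly on time?

Our first result gives the minimal time for every operator \eqref{I2}, with the convention $L/\infty=0$.

\begin{thm}\label{thm1}
Assume that $N(t,y)=By$, where $B$ is a linear operator satisfying \eqref{N}.
\begin{enumerate}
\item[(i)] If $T>L/v_\infty$, then \eqref{A1}--\eqref{A4} is null controllable in time $T$, with a finite cost.
\item[(ii)] If $0<T<L/v_\infty$, then \eqref{A1}--\eqref{A4} is not null controllable in time $T$.
\end{enumerate}
\end{thm}

The second question was raised by Coron and Guerrero \cite{CG} for $\psi(\lambda)=M\lambda+\varepsilon\lambda^2$ as $\varepsilon\to0$. Koike and Laheurte \cite{KL} recently proved that for $M>0$ the threshold for a bounded cost is $2L/M$. The same time suffices for any one-sided perturbation, local or not, and the limit need not be a transport equation.

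\begin{thm}\label{thm2}
Let $N$ be as in Theorem~\ref{thm1}, and let $\psi_n$ be functions of the form \eqref{I3} such that $\psi_n(\lambda)\to\psi(\lambda)$ for all $\lambda>0$. If $T>2L/v_\infty$, then for $n$ large the systems associated with $\psi_n$ are null controllable in time $T$, with a cost bounded independently of $n$.
\end{thm}

By \cite{KL}, the factor $2$ cannot be lowered in this generality. For the third question we assume that
\begin{equation}\label{Grey}
\int^{\infty}\frac{d\lambda}{\psi(\lambda)}<\infty ,
\end{equation}
which is Grey's condition from the theory of branching processes \cite{Grey}.

\begin{thm}\label{thm3}
Assume \eqref{Grey}, and let $N$ be any map satisfying \eqref{N}. Then \eqref{A1}--\eqref{A4} is null controllable in every time $T>0$, with a finite cost.
\end{thm}

\begin{rem}
\begin{enumerate}
\item No regularity or scaling property of $\Pi$ is required. It may be purely atomic, and the semigroup need not be analytic.
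\item For $\Pi(dr)=r^{-2}dr$ and $\sigma=0$, we have $\psi(\lambda)=\lambda\log\lambda$ up to a linear term, and Theorem~\ref{thm1} gives null controllability in any time. The symmetric version of this kernel defines $(-\Delta)^{1/2}$, for which the results quoted above are negative.
\item For $\psi(\lambda)=M\lambda-\lambda^\alpha$ with $M>0$ and $0<\alpha<1$, the minimal time is $L/M$.
\item If $\bar y$ is a given trajectory, Theorem~\ref{thm3} applied to $N(t,\bar y+y)-N(t,\bar y)$ yields the exact controllability to $\bar y$.
\item We do not treat the critical time $T=L/v_\infty$, and we do not know whether \eqref{Grey} is necessary in Theorem~\ref{thm3}.
\end{enumerate}
\end{rem}

For the model equation, the proof also gives the cost of fast controls.

\begin{cor}\label{cor1}
Let $A=D^\alpha$ with $1<\alpha<2$, and let $N$ satisfy \eqref{N}. There is $C=C(\alpha,L,\Lambda)$ such that the cost in time $T\in(0,1]$ is at most $\exp(CT^{-1/(\alpha-1)})$. The exponent $1/(\alpha-1)$ is optimal.
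\end{cor}

Theorems~\ref{thm1} and~\ref{thm2} are proved by the flatness approach \cite{LMR,MRR}. Trajectories are parameterized by a scalar output, through generating functions obtained by iterated convolution, as in \cite{MRRR} for a linear Korteweg--de Vries equation. In \cite{MRR,MRRR}, the output of the free evolution is multiplied by a Gevrey step function. Here this output need not even be smooth. We cut it off in the Laplace variable instead, and restore holomorphy by H\"ormander's $\bar\partial$ estimate, a device familiar in the theory of interpolation \cite{BT}. The weight is built from the inverse of $\psi$, which is univalent in a half-plane. Theorem~\ref{thm3} combines convex weights of Carleman type with a time iteration in the spirit of \cite{LR}.

Section~\ref{sec2} deals with the linear equation. Its main step is Proposition~\ref{prop2}, from which Theorems~\ref{thm1} and~\ref{thm2} are deduced. Section~\ref{sec3} contains the proofs of Theorem~\ref{thm3} and Corollary~\ref{cor1}. Two lemmas on well-posedness and traces are proved in the Appendix.

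\section{Minimal time by the flatness approach}\label{sec2}

States and controls are real-valued, and spaces are complexified when Laplace transforms are used. We write $\hat y(q)=\int e^{-qt}y(t)\,dt$ and $q=s+i\xi$.

\subsection{Scale function and solutions}\label{sec:sol}

Let $X$ be the L\'evy process with $\E_x[e^{\lambda X_t}]=e^{\lambda x+t\psi(\lambda)}$. For $0<\ell\le\infty$, let $\theta_\ell$ be its first exit time from $[0,\ell]$, and let
\[
S_\ell(t)f(x):=\E_x[f(X_t);\,t<\theta_\ell].
\]
This is a strongly continuous semigroup of contractions in $L^2(0,\ell)$. We need the following classical facts, for which we refer to \cite{Bertoin} and \cite[Chapter 8]{Kyp}. (They are elementary if $X$ is a pure drift.)

There is a continuous nondecreasing function $W$ on $[0,\infty)$, positive on $(0,\infty)$ and called the \emph{scale function}, such that $\int_0^\infty e^{-\lambda x}W(x)\,dx=1/\psi(\lambda)$ for all $\lambda>0$ with $\psi(\lambda)>0$. The function $W_q:=\sum_{i\ge0}q^iW^{*(i+1)}$ is entire in $q$, and its Laplace transform in $x$ is $1/(\psi(\lambda)-q)$ for $\Re\lambda$ large. Set $K_qf:=W_q*f$ and $K:=K_0$. For $0\le x\le\ell<\infty$ and $q\ge0$,
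\begin{align}
\E_x[e^{-q\theta_\ell};\,X_{\theta_\ell}=\ell]\;W_q(\ell)&=W_q(x),\label{F1}\\
\int_0^\infty e^{-qt}S_\ell(t)f(x)\,dt&=\frac{K_qf(\ell)}{W_q(\ell)}\,W_q(x)-K_qf(x).\label{F2}
\end{align}
If $q>0$ and $\lambda$ is the positive root of $\psi(\lambda)=q$, then
\begin{equation}\label{F3}
\int_0^\infty e^{-qt}S_\infty(t)f(x)\,dt=W_q(x)\int_0^\infty e^{-\lambda r}f(r)\,dr-K_qf(x).
\end{equation}
By analytic continuation, \eqref{F1} holds for $\Re q\ge0$. For such $q$, the function $|W_q|$ is therefore nondecreasing. Moreover $W_q(\ell)\ne0$, since otherwise $W=(I-qK)W_q$ would vanish on $[0,\ell]$. Hence \eqref{F2} also holds for $\Re q\ge0$.

Fix $\ell\in[L,\infty)$ and let $H:=L^2(0,\ell)$, with norm $\|\cdot\|$. We extend $y_0$ by $0$, we set $N(t,f):=1_{(0,L)}N(t,f_{|(0,L)})$ for $f\in H$, and we put $N(t,\cdot):=0$ for $t<0$. Then \eqref{N} holds for all $x\le\ell$. We realize \eqref{I2}, together with \eqref{A2}, as the operator
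\begin{equation}\label{defA}
D(A):=\{zW+Kf;\ z\in\C,\ f\in H\},\qquad A(zW+Kf):=f .
\end{equation}
This agrees with \eqref{I2} on $C_c^2(0,\infty)$, as one sees by a Laplace transform in $x$. For \eqref{I1}, we have $W(x)=x^{\alpha-1}/\Gamma(\alpha)$ and $A=D^\alpha$ on $D(A)$.

To see that \eqref{defA} makes sense, let $A_0$ be the generator of $S_\ell$. By \eqref{F2} its resolvent stays bounded as $q\to0^+$, so that $A_0$ is invertible and
\begin{equation}\label{Green}
Gf:=-A_0^{-1}f=\frac{Kf(\ell)}{W(\ell)}\,W-Kf .
\end{equation}
If $zW+Kf=0$, then $Gf=0$, hence $f=0$ and $z=0$. Thus $y\in D(A)$ determines both $f$ and $z$. We call $z$ the \emph{output} of $y$.

The operator $A$ is closed, since $Ay=f$ means that $y-Kf\in\C W$. It commutes with the restriction to a shorter interval $(0,x)$, and this restriction preserves the output. Its domain, with the graph norm, is embedded in $C([0,\ell])$. By \eqref{Green}, $A_0$ is the restriction of $A$ to the functions vanishing at $\ell$.

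Let $f$ be an $H$-valued distribution on $\R$. We say that $y\in L^2_{loc}(\R;H)$ solves $\partial_ty=Ay+f$ if
\[
\langle y,\varphi\rangle\in D(A)\quad\text{and}\quad A\langle y,\varphi\rangle=\langle\partial_ty-f,\varphi\rangle\qquad\forall\varphi\in C_c^\infty(\R).
\]
No condition is imposed at $x=\ell$. The trace $y(x,\cdot)$ is the distribution $\varphi\mapsto\langle y,\varphi\rangle(x)$. Since $A$ is closed, solutions are stable under limits, and the equation can be checked on the Laplace transforms along a vertical line. Mild solutions associated with $A_0$ are solutions with $y(\ell,\cdot)=0$.

A \emph{solution of \eqref{A1}--\eqref{A4}} is a solution, for $\ell=L$, of
\begin{equation}\label{eq}
\partial_ty=Ay+N(t,y)+y_0\,\delta_{t=0}
\end{equation}
which vanishes for $t<0$ and satisfies $y(L,\cdot)=u$. The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem1}
For $y_0\in L^2(0,L)$ and $u\in L^2(\R_+)$, system \eqref{A1}--\eqref{A4} has a unique solution. It is obtained by Picard iteration from
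\begin{equation}\label{mild}
y(x,t)=S_L(t)y_0(x)+\int_0^tS_L(t-t')N(t',y(t'))(x)\,dt'+\E_x[u(t-\theta_L);\,\theta_L\le t,\ X_{\theta_L}=L].
\end{equation}
\end{lem}

\begin{lem}\label{lem2}
Let $\ell>L$, and let $y\in L^2(\R;H)$ be a solution of \eqref{eq} supported in $[0,T]$. Then $u:=y(L,\cdot)$ belongs to $L^2(\R)$, is supported in $[0,T]$, and satisfies
\[
\|u\|_{L^2}\le C\big(\|y\|_{L^2(\R;H)}+\|y_0\|\big),
\]
where $C$ depends only on $L$, $\ell$, $\Lambda$ and an upper bound for $W(\ell)$.
\end{lem}

In Lemma~\ref{lem2}, the restriction of $y$ to $(0,L)$ is the solution of \eqref{A1}--\eqref{A4}, so that $u$ is a null control. It is thus enough to construct solutions of \eqref{eq} supported in $[0,T]$ on a larger interval.

\subsection{Univalence of the Laplace exponent}

Let $P_c:=\{\Re\lambda>c\}$ and $\Omega_c:=\psi(P_c)$. From \eqref{I3} and
\[
\psi'(\lambda)=b+\sigma^2\lambda+\int_0^\infty r\big(1_{r<1}-e^{-\lambda r}\big)\,\Pi(dr)
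\]
we read that
\begin{equation}\label{U1}
\Re\psi(\lambda)\le\psi(\Re\lambda),\qquad \Re\psi'(\lambda)\ge\psi'(\Re\lambda)\qquad\forall\lambda\in P_0 .
\end{equation}
Let $c>0$ and $0<v\le\psi'(c)$. Integrating $\psi'$ along a segment, as in the Noshiro--Warschawski criterion, we get
\begin{equation}\label{U2}
|\psi(\mu)-\psi(\lambda)|\ge v|\mu-\lambda|\qquad\forall\lambda,\mu\in\overline{P_c}.
\end{equation}
Hence $\psi$ is a homeomorphism from $\overline{P_c}$ onto $\overline{\Omega_c}$, and $\partial\Omega_c=\psi(c+i\R)$. Its inverse $\Phi$ is holomorphic in $\Omega_c$, with $|\Phi'|\le1/v$. The set $\Omega_c$ contains the interval $(\psi(c),\infty)$, and its boundary lies in $\{\Re q\le\psi(c)\}$ by \eqref{U1}. Therefore
\begin{equation}\label{U3}
\{\Re q>\psi(c)\}\subset\Omega_c .
\end{equation}

For $g\in C^1([0,\ell])$, we set $\|f\|_g:=\|e^{-g}f\|$, and we use the same notation for operator norms. A positive nonincreasing weight is a superposition of indicator functions of intervals $(0,x)$. Thus \eqref{N} gives
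\begin{equation}\label{Ng}
\|N(t,f)-N(t,h)\|_g\le\Lambda\|f-h\|_g\qquad\text{if }g'\ge0 .
\end{equation}

\begin{lem}\label{lem3}
Let $c>0$, $0<v\le\psi'(c)$ and $\beta>0$.
\begin{enumerate}
\item[(i)] If $q\notin\Omega_c$ and $g'\ge c+\beta$, then
\[
\|K_q\|_g\le\frac1{v\beta},\qquad\|e^{-(c+\beta)x}W_q\|\le\frac1{v\sqrt\beta}.
\]
\item[(ii)] There are operators $M_\lambda$ in $H$, holomorphic in $\lambda\in P_c$, such that $\|M_\lambda\|_g\le1/v$ whenever $g'\ge c$ and, with $q=\psi(\lambda)$,
\begin{equation}\label{WH}
M_\lambda h=h(0)W_q+K_q(h'-\lambda h)\qquad\forall h\in H^1(0,\ell).
\end{equation}
In particular $(A-q)M_\lambda h=h'-\lambda h$, and the output of $M_\lambda h$ is $h(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma>0$, and let $m$ be holomorphic in $P_\gamma$ with $|m|\le m_0$. By the Paley--Wiener theorem, multiplying the Laplace transform in $x$ by $m$ defines an operator $m(\partial_x)$ of norm at most $m_0$ in $L^2(\R_+,e^{-2\gamma x}dx)$, which preserves the functions vanishing on $(0,x)$. Hence $m(\partial_x)$ acts in $H$, and
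\[
\int_0^xe^{-2\gamma r}|m(\partial_x)f|^2dr\le m_0^2\int_0^xe^{-2\gamma r}|f|^2dr\qquad\forall x\le\ell .
\]
By superposition, $\|m(\partial_x)\|_g\le m_0$ whenever $g'\ge\gamma$.

(i) Let $\Re\mu\ge c+\beta$. The segment from $\psi(\mu)$ to $q$ meets $\psi(c+i\R)$, so that $|\psi(\mu)-q|\ge v\beta$ by \eqref{U2}. The first estimate follows with $m=1/(\psi-q)$. Next, for $\gamma\ge c+\beta$, the function $r\mapsto\Im(\psi(\gamma+ir)-q)$ has derivative at least $v$. If $r_0$ is its zero, then $|\psi(\gamma+ir)-q|\ge v\max(\beta,|r-r_0|)$, and
\[
\frac1{2\pi}\int_\R\frac{dr}{|\psi(\gamma+ir)-q|^2}\le\frac{2}{\pi v^2\beta}.
\]
The second estimate follows from the Paley--Wiener theorem.

(ii) Let $M_\lambda:=m_\lambda(\partial_x)$, where $m_\lambda(\mu):=(\mu-\lambda)/(\psi(\mu)-\psi(\lambda))$. (For $q>0$ this is, up to a constant, a Wiener--Hopf factor of $X$; see \cite{Kyp}.) By \eqref{U2}, $m_\lambda(\mu)$ is holomorphic in $P_c\times P_c$ and bounded by $1/v$. This gives the norm estimate and the holomorphy in $\lambda$. If $h$ is extended to a compactly supported function in $H^1(\R_+)$, the two sides of \eqref{WH} have the same Laplace transform. The last assertion follows from $W_q=W+qKW_q$ and $K_q=K+qKK_q$.
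\end{proof}

\subsection{Flatness property}

In the rest of Section~\ref{sec2}, $N(t,y)=By$. We fix numbers $c_0$, $v$ and $a$ such that
\begin{equation}\label{par}
c_0>0,\qquad 0<v\le\psi'(c_0),\qquad 0\le a\le\Re\frac{1}{\psi'(\lambda)}\quad\forall\lambda\in P_{c_0}.
\end{equation}
Note that $a\le1/v$, and that $a=0$ is always allowed by \eqref{U1}. We set
\[
\beta:=1+\frac{2\Lambda}{v},\qquad c:=c_0+\beta,
\]
and we pick $Q\ge|\psi(c)|+|\psi(c+1)|$. The letter $C$ denotes constants depending only on $L,\ell,T,\Lambda,c_0,v,a$ and $Q$. Let
\[
\omega(q):=\Re\Phi(q)-c\quad\text{if }q\in\Omega_c,\qquad\omega(q):=0\quad\text{otherwise}.
\]
This function is continuous in $\C$ and positive exactly in $\Omega_c$. There it is harmonic, with $|\nabla\omega|\le1/v$ and $a\le\partial_s\omega\le1/v$. Consequently, $\omega$ is $(1/v)$-Lipschitz in $\C$ and nondecreasing in $s$. By \eqref{U3} applied to $c+1$,
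\begin{equation}\label{om1}
\omega(q)>1\qquad\text{if }\Re q>Q .
\end{equation}

\begin{prop}\label{prop1}
There are an entire $H$-valued function $E(q)$ and an entire operator-valued function $\cK(q)$ such that, for all $q,z\in\C$ and $f\in H$, the unique solution of $(q-A-B)y=f$ with output $z$ is
\begin{equation}\label{flat}
y=zE(q)-\cK(q)f .
\end{equation}
Furthermore,
\begin{equation}\label{growth}
\|E(q)\|+\|\cK(q)\|\le Ce^{\ell\omega(q)}\qquad\forall q\in\C .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{defA}, the problem reads $y=zW+K((q-B)y-f)$. For $g(x)=\gamma x$ with $\gamma>0$, we have $\|K\|_g\le W(\ell)/\gamma$ and $\|q-B\|_g\le|q|+\Lambda$. Letting $\gamma\to\infty$, we see that $K(q-B)$ has spectral radius $0$. Thus \eqref{flat} holds with
\[
E(q):=(I-K(q-B))^{-1}W,\qquad\cK(q):=(I-K(q-B))^{-1}K .
\]
Applying $(I-qK)^{-1}$, we can also write the problem as $(I+K_qB)y=zW_q-K_qf$. Now $q\notin\Omega_{c+\omega(q)}$. Lemma~\ref{lem3}\,(i) and \eqref{Ng}, with $g(x)=(c+\omega(q)+\beta)x$, give $\|K_qB\|_g\le\Lambda/(v\beta)\le1/2$. Hence $\|E(q)\|_g+\|\cK(q)\|_g\le C$, and \eqref{growth} follows.
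\end{proof}

\begin{rem}
Write $E(q)=\sum_{i\ge0}q^ie_i$. In the time domain, \eqref{flat} with $f=0$ corresponds to the series $y(x,t)=\sum_{i\ge0}e_i(x)z^{(i)}(t)$, so that $z$ is a flat output. If $B=0$, the generating functions are $e_i=W^{*(i+1)}$. For \eqref{I1}, $e_i(x)=x^{\alpha(i+1)-1}/\Gamma(\alpha(i+1))$.
\end{rem}

The output of the free evolution on the half-line is described by the following lemma. We denote by $dS$ the area measure in $\C$.

\begin{lem}\label{lem4}
There are holomorphic functions $F:\Omega_c\to\C$ and $Y:\Omega_c\to H$ such that $Y=FE-\cK y_0$ and
\begin{align}
\|Y(q)\|&\le C\|y_0\|\qquad\forall q\in\Omega_c,\label{Y1}\\
\int_\R\|Y(s+i\xi)\|^2d\xi&\le C\|y_0\|^2\qquad\forall s\ge Q+1,\label{Y2}\\
\int_{\{0<\omega<1\}}|F|^2|\Phi'|^2\,dS&\le C\|y_0\|^2.\label{Y3}
\end{align}
\end{lem}

\begin{proof}
For $q\in\Omega_c$ and $\lambda=\Phi(q)$, let
\[
J_\lambda f(x):=\int_x^\ell e^{\lambda(x-r)}f(r)\,dr,\qquad R_\lambda:=M_\lambda J_\lambda .
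\]
By \eqref{WH},
\begin{equation}\label{Rl}
R_\lambda f=W_q\int_0^\ell e^{-\lambda r}f(r)\,dr-K_qf,\qquad(q-A)R_\lambda=I .
\end{equation}
Take $g(x)=c_0x$. Young's inequality gives $\|J_\lambda\|_g\le1/\beta$, and Lemma~\ref{lem3}\,(ii), applied with $c_0$, gives $\|M_\lambda\|_g\le1/v$. Hence $\|R_\lambda B\|_g\le1/2$, and we can set
\[
Y(q):=(I-R_\lambda B)^{-1}R_\lambda y_0 .
\]
Then $Y=R_\lambda(y_0+BY)$. It follows that $(q-A-B)Y=y_0$ and that the output of $Y(q)$ is
\[
F(q):=\int_0^\ell e^{-\lambda r}\big(y_0+BY(q)\big)(r)\,dr .
\]
Proposition~\ref{prop1} yields $Y=FE-\cK y_0$. We also have
\[
\|Y(q)\|\le C\|R_\lambda y_0\|\le C\|J_\lambda y_0\|\le C\|y_0\|,
\]
which is \eqref{Y1}. By \eqref{F3}, \eqref{Rl} and analytic continuation, $R_{\Phi(q)}y_0$ is for $\Re q>Q$ the restriction to $(0,\ell)$ of the Laplace transform of $S_\infty(t)y_0$. As $S_\infty$ is a contraction semigroup, \eqref{Y2} follows from Plancherel's theorem.

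Finally, $|F(q)|\le|J_\lambda y_0(0)|+C\|J_\lambda y_0\|$, and Plancherel's theorem gives
\[
\int_\R|J_{\gamma+ir}\,y_0(x)|^2dr\le2\pi\|y_0\|^2\qquad\forall\gamma\ge0,\ \forall x\in[0,\ell].
\]
The integral of $|F\circ\psi|^2$ over the strip $\{c<\Re\lambda<c+1\}$ is thus at most $C\|y_0\|^2$. The change of variable $\lambda=\Phi(q)$ turns this into \eqref{Y3}.
\end{proof}

\subsection{Design of the flat output}

We now approximate $F$ by an entire function of exponential type, with an error small enough to compensate for the growth \eqref{growth}.

\begin{prop}\label{prop2}
Assume \eqref{par} and $T>L(2/v-a)$. Then \eqref{A1}--\eqref{A4} is null controllable in time $T$, with a cost bounded in terms of $L,T,\Lambda,c_0,v,a$ and $Q$ only.
\end{prop}

\begin{proof}
Choose $\ell>L$ and $\varepsilon>0$ such that $\ell(2/v-a)+\varepsilon=T$. Let $s_0:=\psi(c)$ and
\[
\Theta(s+i\xi):=\begin{cases}\omega(s+i\xi)&\text{if }s\ge s_0,\\[1mm] \omega(2s_0-s+i\xi)-\dfrac2v(s_0-s)&\text{if }s<s_0.\end{cases}
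\]

\noindent{\sc Claim 1.} The function $\Theta$ is superharmonic and $(3/v)$-Lipschitz in $\C$, and
\begin{equation}\label{Th}
\omega(q)-\Big(\frac2v-a\Big)(s_0-s)_+\le\Theta(q)\le\omega(q).
\end{equation}

By \eqref{U3}, the half-plane $\{s\ge s_0\}$ lies in $\overline{\Omega_c}\subset\Omega_{c_0}$, and $\omega=\Re\Phi-c$ in it. Thus $\Theta$ is continuous, harmonic on each side of the line $s=s_0$, and smooth up to this line from each side. Across the line,
\[
\partial_s\Theta(s_0^++i\xi)-\partial_s\Theta(s_0^-+i\xi)=2\Re\Phi'(s_0+i\xi)-\frac2v\le0 .
\]
Hence $\Delta\Theta\le0$ in the sense of distributions. The Lipschitz bound is clear. For $r=s_0-s>0$, we use that $\omega$ is nondecreasing in $s$, that $\partial_s\omega\ge a$ to the right of $s_0$, and that $\omega$ is $(1/v)$-Lipschitz. This gives
\[
ar\le\omega(s_0+r+i\xi)-\omega(s_0-r+i\xi)\le\frac{2r}v,
\]
which is \eqref{Th}. Claim 1 is proved.

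\smallskip
Let $\kappa_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$, and let $\kappa:=\kappa_0\circ\omega$. This function is smooth in $\C$ and supported in $\Omega_c$. We write $s_-:=\max(-s,0)$.

\smallskip
\noindent{\sc Claim 2.} There is a function $w$ such that $Z:=\kappa F-w$ is entire and
\begin{equation}\label{w}
\int_\C|w(q)|^2\,\|E(q)\|^2\,e^{-2Ts_-}\,dS\le C\|y_0\|^2 .
\end{equation}

We use H\"ormander's estimate \cite[Lemma 4.4.1]{Hor} in the following form. If $p\in C^2(\C)$ is real, $\Delta p>0$, and $|f|^2e^{-p}(1+1/\Delta p)$ is integrable, then the equation $\bar\partial w=f$ has a solution with
\begin{equation}\label{dbar}
\int_\C|w|^2e^{-p}\,dS\le8\int_\C\frac{|f|^2e^{-p}}{\Delta p}\,dS .
\end{equation}
Let $\Theta_1$ be the convolution of $\Theta$ with a smooth probability density supported in the unit disk. It is smooth and superharmonic, and $|\Theta_1-\Theta|\le3/v$. We take
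\[
f:=F\,\bar\partial\kappa,\qquad p:=-2\ell\Theta_1+2\rho(s),\qquad\rho(s):=\log(1+e^{-\varepsilon s}).
\]
Then $\Delta p\ge2\rho''>0$ and $e^{-2\rho}/\rho''=\varepsilon^{-2}e^{\varepsilon s}$. On the support of $f$ we have $0<\omega<1$, hence $\Theta\le1$ by \eqref{Th} and $s\le Q$ by \eqref{om1}. Therefore $e^{-p}(1+1/\Delta p)\le C$ on this support. Since $|f|\le C|F||\Phi'|$, we infer from \eqref{Y3} and \eqref{dbar} that
\[
\int_\C|w|^2e^{-p}\,dS\le C\|y_0\|^2 .
\]
As $\bar\partial Z=0$, the function $Z$ is entire. By \eqref{growth}, \eqref{Th} and the inequality $\rho(s)\le\varepsilon s_-+\log2$,
\[
\|E(q)\|^2\le Ce^{2\ell\Theta_1(q)+2\ell(2/v-a)s_-}\le Ce^{-p(q)+2Ts_-}.
\]
This gives \eqref{w} and proves Claim 2.

\smallskip
We take $Z$ as the Laplace transform of the flat output, and we set
\begin{equation}\label{Yhat}
\mathcal Y:=ZE-\cK y_0=\kappa Y-(1-\kappa)\cK y_0-wE .
\end{equation}
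By the first expression, $\mathcal Y$ is entire and $(q-A-B)\mathcal Y(q)=y_0$.

\smallskip
\noindent{\sc Claim 3.} $\mathcal Y=\hat y$ for some $y$ supported in $[0,T]$ with $\|y\|_{L^2(\R;H)}\le C\|y_0\|$.

\smallskip
The terms $\kappa Y$ and $(1-\kappa)\cK y_0$ are bounded by $C\|y_0\|$, by \eqref{Y1} and by \eqref{growth}, since $\omega<1$ where $\kappa\neq1$. The subharmonic function $\|\mathcal Y\|^2$ is at most its mean over a disk of radius $1$. Hence \eqref{w} gives
\begin{equation}\label{PW1}
\|\mathcal Y(q)\|\le Ce^{Ts_-}\|y_0\|\qquad\forall q\in\C .
\end{equation}
For $\Re q>Q$ we have $\mathcal Y=Y-wE$. The same mean value inequality, combined with \eqref{Y2} and \eqref{w}, yields for all $s\ge s_1:=Q+2$
\begin{equation}\label{PW2}
\int_\R\|\mathcal Y(s+i\xi)\|^2d\xi\le\frac2\pi\int_{\{|\Re q-s|<1\}}\|Y-wE\|^2\,dS\le C\|y_0\|^2 .
\end{equation}
By the Paley--Wiener theorem, $\mathcal Y=\hat y$ in $\{s\ge s_1\}$, where $y$ vanishes for $t<0$ and $\|e^{-s_1t}y\|_{L^2(\R;H)}\le C\|y_0\|$. By \eqref{PW1} and \eqref{PW2}, $e^{Tq}\mathcal Y(q)$ is bounded in $\{s\le s_1\}$ and square integrable on the boundary. It thus belongs to the Hardy space $H^2$ of this half-plane, which means that $y$ vanishes for $t>T$. Claim 3 is proved.

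\smallskip
The function $y$ solves \eqref{eq}, and so does its real part. It remains to apply Lemma~\ref{lem2}, for which we need a bound on $W(\ell)$. For $\lambda:=c+(Q+1)/v$ we have $\psi(\lambda)\ge1$. As $W$ is nondecreasing, $W(\ell)e^{-\lambda\ell}/\lambda\le1/\psi(\lambda)\le1$, so that $W(\ell)\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

(i) We apply Proposition~\ref{prop2} with $c_0$ large and $v=\psi'(c_0)$. If $v_\infty=\infty$, we take $a=0$, and $2L/v\to0$ as $c_0\to\infty$. If $v_\infty<\infty$, then
\[
\psi'(\lambda)=v_\infty-\int_0^\infty re^{-\lambda r}\,\Pi(dr),
\]
so that $|\psi'-v_\infty|\le v_\infty-v$ in $P_{c_0}$. Inversion maps this disk onto the disk with diameter $[1/(2v_\infty-v),1/v]$. We may therefore take $a=1/(2v_\infty-v)$, and $L(2/v-a)\to L/v_\infty$ as $c_0\to\infty$.

(ii) Here $v_\infty<\infty$, and we work with $\ell=L$. Pick $x_1\in(v_\infty T,L)$ and a state $y_0$ vanishing on $(0,x_1)$. Assume that some $u\in L^2(0,T)$ steers $y_0$ to rest in time $T$. We shall prove that $y_0=0$.

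Since $X_t\le X_0+v_\infty t$ and \eqref{N} holds, the Picard iteration for \eqref{mild} preserves the functions vanishing in $\{x+v_\infty t<x_1\}$. Thus $y$ vanishes in this set. It also vanishes for $t>T$, so that $\hat y(q)=0$ on $(0,x_1-v_\infty T)$ for every $q\in\C$. The output of $\hat y(q)$ is therefore $0$, and Proposition~\ref{prop1} gives $\hat y(q)=-\cK(q)y_0$.

As $\omega$ is nondecreasing in $s$, \eqref{growth} shows that $\hat y$ is bounded on the negative real axis. On the other hand, $\hat y$ is entire of exponential type, bounded in $\{\Re q\ge0\}$, and tends to $0$ as $q\to+\infty$. By the Phragm\'en--Lindel\"of theorem in the two left quadrants and Liouville's theorem, $\hat y\equiv0$. Hence $y_0=(q-A-B)\hat y(q)=0$.\qed

\subsection{Proof of Theorem~\ref{thm2}}

Choose $c_0$ and $v$ such that $2L/T<v<\psi'(c_0)$. The functions $\psi_n$ are convex and converge pointwise to a differentiable function, so that $\psi_n'(c_0)\to\psi'(c_0)$. For $n$ large, \eqref{par} thus holds for $\psi_n$ with $a=0$. The sequences $\psi_n(c)$ and $\psi_n(c+1)$ are bounded, hence $Q$ can be chosen independent of $n$. Proposition~\ref{prop2} gives the result.\qed

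\section{The semilinear equation}\label{sec3}

In this section we assume \eqref{Grey}. By convexity $\psi(\lambda)\le\lambda\psi'(\lambda)$ for $\lambda>0$, so that $v_\infty=\infty$. We take $\ell=2L$. For a large parameter $c\ge1$, with $\psi'(c)>0$, we set
\[
v:=\psi'(c),\qquad\eta:=\frac{2}{v\sqrt c},\qquad d:=24\eta,\qquad g(x):=c\Big(2x+\frac{x^2}2\Big).
\]
Then $g'\ge2c$, $g''=c$ and $0\le g\le\gamma c$ on $[0,\ell]$, where from now on $\gamma:=2\ell+\ell^2/2$. The constants $C$ depend only on $L$, $\Lambda$ and $\psi$.

\subsection{A weighted right inverse}

The convexity of $g$ gives a right inverse of $q-A$ which is small, uniformly in the whole complex plane.

\begin{lem}\label{lem5}
For every $q\in\C$ there is a linear operator $R(q):H\to D(A)$, measurable in $q$, such that $(q-A)R(q)=I$ and $\|R(q)\|_g\le\eta$.
\end{lem}

\begin{proof}
If $q\notin\Omega_c$, we take $R(q):=-K_q$ and apply Lemma~\ref{lem3}\,(i) with $\beta=c$.

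Let now $q=\psi(\lambda)$ with $\lambda\in P_c$. The function $g_\lambda(x):=g(x)-x\Re\lambda$ has a unique minimum point $x_\lambda$ in $[0,\ell]$, which depends continuously on $\lambda$. For $f\in H$, let
\[
h(x):=-\int_{x_\lambda}^xe^{\lambda(x-r)}f(r)\,dr,
\]
so that $h'-\lambda h=-f$. For $r$ between $x_\lambda$ and $x$ we have $g_\lambda'(r)(x-r)\ge0$, hence $g_\lambda(x)-g_\lambda(r)\ge c(x-r)^2/2$. It follows that
\[
e^{-g(x)}|h(x)|\le\Big|\int_{x_\lambda}^xe^{-c(x-r)^2/2}\,e^{-g(r)}|f(r)|\,dr\Big| .
\]
Young's inequality on each side of $x_\lambda$ gives $\|h\|_g\le\sqrt{\pi/(2c)}\,\|f\|_g$. By Lemma~\ref{lem3}\,(ii), $R(q)f:=M_\lambda h$ has the required properties.
\end{proof}

Since every vertical line is available, we can insert a Gaussian weight in time. For $t_*\in\R$, let $\cX$ be the space of the measurable functions $f:\R\to H$ with
\[
\|f\|_\cX^2:=\int_\R e^{2(t-t_*)^2/d^2}\|f(t)\|_g^2\,dt<\infty .
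\]

\begin{prop}\label{prop3}
There is a linear operator $\cR:\cX\to\cX$, of norm at most $8\eta$, such that $y=\cR f$ solves $\partial_ty=Ay+f$ for every $f\in\cX$.
\end{prop}

\begin{proof}
We may assume that $t_*=0$. For $j\in\mathbb Z$, let $I_j:=[(j-\frac12)d,(j+\frac12)d)$, $f_j:=1_{I_j}f$ and $p_j(t):=2jt/d-j^2$. Then
\begin{equation}\label{tan}
0\le\frac{t^2}{d^2}-p_j(t)=\Big(\frac td-j\Big)^2\le1\qquad\text{if }|t-jd|\le d .
\end{equation}
Define $y_j$ by $\hat y_j(q)=R(q)\hat f_j(q)$ on the line $\Re q=-2j/d$. Then $\partial_ty_j=Ay_j+f_j$, and by Lemma~\ref{lem5} and Plancherel's theorem
\[
\int_\R e^{2p_j}\|y_j\|_g^2\,dt\le\eta^2\int_\R e^{2p_j}\|f_j\|_g^2\,dt\le\eta^2\|f_j\|_\cX^2 .
\]
Let $\chi_j:\R\to[0,1]$ be smooth, equal to $1$ on $I_j$ and supported in $\{|t-jd|<d\}$, with $|\chi_j'|\le3/d$. Set
\[
\cR_0f:=\sum_j\chi_jy_j,\qquad\cR_1f:=\sum_j\chi_j'y_j .
\]
Then $(\partial_t-A)\cR_0f=f+\cR_1f$. At each time, at most two terms of these sums are nonzero. By \eqref{tan}, the operator norms in $\cX$ satisfy
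\[
\|\cR_0\|\le\sqrt2\,e\,\eta\le4\eta,\qquad\|\cR_1\|\le\frac{12\eta}d=\frac12 .
\]
For real $f$, we let $\cR f$ be the real part of $\cR_0(I+\cR_1)^{-1}f$.
\end{proof}

\subsection{Reduction of the state in a short time}

Let
\[
\tau:=2\sqrt{\gamma c}\;d=\frac{96\sqrt\gamma}{\psi'(c)},\qquad\text{so that}\quad\frac{\tau^2}{d^2}=4\gamma c .
\]

\begin{prop}\label{prop4}
There is $c_*=c_*(L,\Lambda,\psi)$ with the following property. For all $c\ge c_*$ and $y_0\in H$, there are $y_1\in H$ and $y\in L^2(\R;H)$, supported in $[0,4\tau]$, such that
\begin{gather}
\partial_ty=Ay+N(t,y)+y_0\,\delta_{t=0}-y_1\,\delta_{t=4\tau},\label{step}\\
\|y_1\|\le e^{-5\gamma c/2}\|y_0\|,\qquad\|y\|_{L^2(\R;H)}\le Ce^{\gamma c}\|y_0\|.\label{stepest}
\end{gather}
\end{prop}

\begin{proof}
We take $c_*$ so large that $d\le\tau\le1$ and $16\eta\Lambda\le1$ for $c\ge c_*$. We set $t_*:=2\tau$, and we omit the variable $t$ in $N$. Let $\bar y$ be the mild solution of $\partial_t\bar y=A_0\bar y+N(\bar y)$, $\bar y(0)=y_0$, extended by $0$ for $t<0$. It satisfies $\|\bar y(t)\|\le e^{\Lambda t}\|y_0\|$.

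Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ for $t\le t_*-d$ and to $0$ for $t\ge t_*+d$, with $|\chi'|\le1/d$. For $w\in\cX$, let
\[
\cN(w):=N(\chi\bar y+w)-\chi N(\bar y)-\chi'\bar y .
\]
The function $\cN(0)$ is supported in $\{|t-t_*|\le d\}$, where its norm in $H$ is at most $Cd^{-1}\|y_0\|$. Hence $\|\cN(0)\|_\cX\le Cd^{-1/2}\|y_0\|$. By \eqref{Ng}, $\cN$ is $\Lambda$-Lipschitz in $\cX$, so that $\cR\circ\cN$ is a contraction of ratio at most $1/2$. Its fixed point $w$ solves $\partial_tw=Aw+\cN(w)$, and
\begin{equation}\label{west}
\|w\|_\cX\le16\eta\|\cN(0)\|_\cX\le C\sqrt d\,\|y_0\| .
\end{equation}

Next, let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $[\tau,3\tau]$ and supported in $(0,4\tau)$, with $|\zeta'|\le2/\tau$. The function $y^\sharp:=\chi\bar y+\zeta w$ is supported in $[0,4\tau]$, and it solves
\[
\partial_ty^\sharp=Ay^\sharp+N(y^\sharp)+f^\sharp+y_0\,\delta_{t=0},\qquad
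f^\sharp:=\chi N(\bar y)+\chi'\bar y+\zeta\cN(w)+\zeta'w-N(y^\sharp).
\]
The remainder $f^\sharp$ vanishes on $[\tau,3\tau]$. Outside this interval, $\chi$ equals $0$ or $1$, so that
\[
f^\sharp=\zeta\big(N(\chi\bar y+w)-N(\chi\bar y)\big)-\big(N(\chi\bar y+\zeta w)-N(\chi\bar y)\big)+\zeta'w .
\]
Thus $f^\sharp$ is supported in $\{\tau\le|t-t_*|\le2\tau\}$, and $\|f^\sharp(t)\|\le C\tau^{-1}\|w(t)\|$. By the Cauchy--Schwarz inequality and \eqref{west},
\[
\|f^\sharp\|_{L^1(\R;H)}\le C\tau^{-1/2}e^{\gamma c-\tau^2/d^2}\|w\|_\cX\le Ce^{-3\gamma c}\|y_0\| .
\]

Finally, let $y^\flat\in C([0,4\tau];H)$ be the mild solution of
\[
\partial_ty^\flat=A_0y^\flat+N(y^\sharp+y^\flat)-N(y^\sharp)-f^\sharp,\qquad y^\flat(0)=0 .
\]
Gronwall's lemma gives $\|y^\flat(t)\|\le Ce^{-3\gamma c}\|y_0\|$. Then $y:=y^\sharp+1_{[0,4\tau]}y^\flat$ and $y_1:=y^\flat(4\tau)$ satisfy \eqref{step}. The first estimate in \eqref{stepest} holds after increasing $c_*$, and the second one follows from $\|w\|_{L^2(\R;H)}\le e^{\gamma c}\|w\|_\cX$.
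\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

Increasing $c_*$, we may assume that $\psi>0$ on $[c_*/2,\infty)$. For $c\ge c_*$ and $k\ge0$, let
\[
c_k:=2^kc,\qquad\tau_k:=\frac{96\sqrt\gamma}{\psi'(c_k)},\qquad t_0:=0,\qquad t_{k+1}:=t_k+4\tau_k .
\]
Since $\psi(\lambda)\le\lambda\psi'(c_k)$ on $[c_k/2,c_k]$, we have
\begin{equation}\label{time}
\lim_{k\to\infty}t_k\le\frac{384\sqrt\gamma}{\log2}\int_{c/2}^\infty\frac{d\lambda}{\psi(\lambda)} .
\end{equation}
By \eqref{Grey}, we can fix $c$ such that the right-hand side is at most $T$.

We apply Proposition~\ref{prop4} successively on each interval $[t_k,t_{k+1}]$, with the parameter $c_k$ and the initial state $y_k$. This produces a state $y_{k+1}$ and a function $y^{[k]}$ supported in $[t_k,t_{k+1}]$. For $k\ge1$, \eqref{stepest} gives
\[
\|y_k\|\le e^{-5\gamma c_k/4}\|y_0\|,\qquad\|y^{[k]}\|_{L^2(\R;H)}\le Ce^{-\gamma c_k/4}\|y_0\| .
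\]
The series $y:=\sum_{k\ge0}y^{[k]}$ therefore converges in $L^2(\R;H)$, and $y$ is supported in $[0,T]$. Its terms live on nonoverlapping intervals, so that $N(t,y)=\sum_kN(t,y^{[k]})$. When we add the equations \eqref{step}, the intermediate Dirac masses cancel and the last one tends to $0$. Hence $y$ solves \eqref{eq}. By Lemma~\ref{lem2}, $u:=y(L,\cdot)$ is a null control, and
\begin{equation}\label{cost}
\|u\|_{L^2(0,T)}\le Ce^{\gamma c}\|y_0\| .
\end{equation}
This proves Theorem~\ref{thm3}.\qed

\subsection{Proof of Corollary~\ref{cor1}}

If $\psi(\lambda)=\lambda^\alpha$ and $T\le1$, \eqref{time} allows $c=CT^{-1/(\alpha-1)}$, and the upper bound follows from \eqref{cost}.

For the optimality, take $N=0$ and $y_0=1$, and let $u$ be a null control. Integrating \eqref{mild} over $t\in(T,2T)$, we obtain for a.e.\ $x$ and all $\lambda>0$
\[
T\,\PP_x(\theta_L>2T)\le\|u\|_{L^1}\,\PP_x\Big(\sup_{t\le2T}X_t\ge L\Big)\le\|u\|_{L^1}\,e^{2T\lambda^\alpha-\lambda(L-x)} .
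\]
The last step is Doob's inequality for the martingale $e^{\lambda X_t-t\lambda^\alpha}$. For $x\in(L/4,L/2)$ and $T$ small, the left-hand side is at least $T/2$. The choice $\lambda=(L/(8T))^{1/(\alpha-1)}$ gives $\|u\|_{L^2}\ge\frac12\sqrt T\,e^{\lambda L/4}$.\qed

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem1}}

Here $\ell=L$. We first replace $N(t,y)$ by a given function $f\in L^2_{loc}([0,\infty);H)$. The first two terms in \eqref{mild} form the mild solution associated with $A_0$. Extended by $0$ for $t<0$, it solves $\partial_ty=Ay+f+y_0\delta_{t=0}$ with $y(L,\cdot)=0$.

For each $x$, the third term is the convolution of $u$ with a measure of mass at most $1$, so that it belongs to $L^2(\R;H)$. By \eqref{F1}, its transform on the line $\Re q=0$ is $\hat u(q)W_q/W_q(L)$. Since $AW_q=qW_q$, this term solves $\partial_ty=Ay$ with $y(L,\cdot)=u$.

If $y$ is a solution with zero data, its convolution in time with a test function is a classical solution of $\partial_ty=A_0y$ which vanishes for $t$ near $-\infty$. It is thus $0$, and $y=0$.

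Consequently, the solutions of \eqref{A1}--\eqref{A4} are exactly those of \eqref{mild}. The right-hand side of \eqref{mild} defines a contraction in $L^2(\R_+,e^{-2kt}dt;H)$ for $k>\Lambda$, which gives existence. Uniqueness follows from Gronwall's lemma.\qed

\subsection*{Proof of Lemma~\ref{lem2}}

Let $f:=N(t,y)$, so that $\|f\|_{L^2(\R;H)}\le\Lambda\|y\|_{L^2(\R;H)}$. Choose Borel representatives of $y_0$ and $f$, and set for $x\in[0,\ell]$ and $t>0$
\[
y^1(x,t):=S_\ell(t)y_0(x)+\int_0^\infty S_\ell(t')[f(t-t')](x)\,dt' .
\]
By \eqref{F2}, the operator $G=\int_0^\infty S_\ell(t)\,dt$ has a nonnegative kernel bounded by $W(\ell)$. The Cauchy--Schwarz inequality gives
\[
|y^1(x,t)|^2\le2\,S_\ell(t)[y_0^2](x)+2\,G1(x)\int_0^\infty S_\ell(t')[f(t-t')^2](x)\,dt' .
\]
After integration in $t$, we obtain for every $x\in[0,\ell]$
\begin{equation}\label{tr1}\tag{A.1}
\int_0^\infty|y^1(x,t)|^2dt\le2W(\ell)\|y_0\|^2+2\ell\,W(\ell)^2\|f\|_{L^2(\R;H)}^2 .
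\end{equation}

Let $\Re q>0$. By \eqref{F2}, the Laplace transform of $y^1(x,\cdot)$ is, for every $x$, the value at $x$ of $\hat y^1(q):=(q-A_0)^{-1}(y_0+\hat f(q))$. Since $(q-A)\hat y(q)=y_0+\hat f(q)$, the difference $\hat y(q)-\hat y^1(q)$ is a multiple of $W_q$. As $|W_q|$ is nondecreasing,
\begin{equation}\label{tr2}\tag{A.2}
|\hat y(q)(L)-\hat y^1(q)(L)|^2\le\frac1{\ell-L}\,\|\hat y(q)-\hat y^1(q)\|^2 .
\end{equation}
The distribution $u=y(L,\cdot)$ is supported in $[0,T]$, and $\hat u(q)=\hat y(q)(L)$. By \eqref{tr1}, \eqref{tr2} and Plancherel's theorem,
\[
\sup_{s>0}\int_\R|\hat u(s+i\xi)|^2d\xi\le C\big(\|y\|_{L^2(\R;H)}+\|y_0\|\big)^2 .
\]
The conclusion follows from the Paley--Wiener theorem.\qed

\end{document}
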